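# Prohorov spaces, Menger remainders and hereditary Baireness

Claude

*Autonomous unpublished manuscript*

**Abstract.** For separable metrizable $X$, the hyperspace $K(X)$ is hereditarily Baire exactly when $X$ has a Menger remainder. Krupski proved that the space $P_r(X)$ of Radon probability measures is then hereditarily Baire too. We extend both theorems to all spaces of countable type. We also weaken the hypothesis of the second and show in ZFC that its converse fails. We prove that every Prohorov space of countable type has a Menger remainder, which strengthens Preiss's theorem. From this we derive a purely topological characterization of the universally measurable Prohorov spaces of countable type. All three questions in Krupski's paper are answered in ZFC.

## 1. Known and new results

Throughout, $Z$ is a compact Hausdorff space, $\emptyset\ne X\subseteq Z$, and $Y=Z\setminus X$.

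We write $K(X)$ and $CL(X)$ for the Vietoris hyperspaces of nonempty compact and nonempty closed sets. The spaces $P(X)$ and $P_r(X)$ of Borel and Radon probability measures carry the weak topology. A space is *hereditarily Baire* if all its closed subspaces are Baire. The space $X$ is *Prohorov* if every compact subset of $P_r(X)$ is uniformly tight.

The space $Y$ is *Menger* if, given open covers $\mathcal U_n$ ($n\in\omega$), one can cover $Y$ using finitely many members of each $\mathcal U_n$. It is *Rothberger* if one member of each suffices. When $Z$ is a compactification of $X$, the remainder $Y$ is Lindelöf if and only if $X$ is of *countable type* [HI]. Every metrizable space is of countable type.

### Previous results

1. Krupski [K, Theorem 3.4] characterized the Menger property of $Y$ by games on $X$ and on $K(X)$. For *separable metrizable* $X$ he deduced a theorem of Gartside, Medini and Zdomskyy: $K(X)$ is hereditarily Baire if and only if the remainder of $X$ is Menger.
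2. For *separable metrizable* $X$, if $K(X)$ is hereditarily Baire, then so is $P_r(X)$ [K, Theorem 5.1].
3. Preiss [P] proved that $\mathbb Q$ is not Prohorov. Together with a theorem of Wójcicka, this shows that $P_r(X)$ is hereditarily Baire for metrizable Prohorov $X$ [K, Proposition 5.4].
4. A separable metrizable *consonant* space is Prohorov and has a Menger remainder (Bouziad [B], Jordan [J]).

Krupski asks whether $K(X)$ is hereditarily Baire for every metrizable Prohorov $X$ [K, Question 5.5]. He also notes that no topological description of Prohorov spaces is known.

### New results

**Theorem A.** *The following are equivalent.*

- (a) *$Y$ is Menger.*
- (b) *$Y$ is Lindelöf and $K(X)$ is hereditarily Baire.*
- (c) *$Y$ is Lindelöf and $K(X)$ contains no closed copy of $\mathbb Q$.*

*These conditions imply that $P_r(X)$ is hereditarily Baire.*

The implication (a)⇒(b) follows readily from [K]. The new parts are (c)⇒(a) and the last assertion, with no metrizability, separability or first countability.

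For the next theorem let $Z$ be metrizable. A *disjoint kernel* is a Borel family $(\sigma_t)_{t\in2^\omega}$ of subprobability measures on $Z$ for which there is a Borel map $g:Z\to2^\omega$ such that each $\sigma_t$ is carried by $g^{-1}(t)$. Call $R\subseteq Z$ *thin* if, for every disjoint kernel, $R$ is $\sigma_t$-null for some $t$. Here "null" means of outer measure zero. The thin sets form a σ-ideal that contains all universally null sets and all sets of size less than $\mathfrak c$ (Lemma 2).

Call $Y$ *almost Menger* if, given open covers $\mathcal U_n$ of $Y$, one can cover all but a thin subset of $Y$ using finitely many members of each $\mathcal U_n$.

**Theorem B.** *Let $Z$ be metrizable.*

1. *If $Y$ is almost Menger, then $P_r(X)$ is hereditarily Baire.*
2. *$Y$ is thin if and only if $P_r(X')$ is hereditarily Baire whenever $X\subseteq X'\subseteq Z$. Thus no larger ideal can replace the thin sets in (1).*
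3. *In ZFC there is $X\subseteq[0,1]$ such that $P_r(X)$ is hereditarily Baire and $K(X)$ is not.*

A *$k$-cover* of $Y$ is a family of open sets such that every compact subset of $Y$ lies in one of them. Call $Y$ *convexly $k$-Rothberger* if, for every sequence $(\mathcal U_n)$ of $k$-covers, there are finite convex combinations
$$\varphi_n\in\operatorname{conv}\{\mathbf 1_U:U\in\mathcal U_n\}\quad\text{with}\quad\sum_n\varphi_n(y)=\infty\ \text{ for all }y\in Y.$$
This property depends only on the topology of $Y$. We call $X$ *universally measurable* if it is measurable for every Radon measure on $Z$.

**Theorem C.**

1. *If $X$ is Prohorov and $Y$ is Lindelöf, then $Y$ is Menger.*
2. *$Y$ is convexly $k$-Rothberger if and only if $Y$ is Lindelöf and $X$ is universally measurable and Prohorov.*

Hence, for every space of countable type, and in particular every metrizable space,
$$X\text{ Prohorov}\ \Longrightarrow\ K(X)\text{ hereditarily Baire}\ \Longrightarrow\ P_r(X)\text{ hereditarily Baire}.$$
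This answers [K, Question 5.5] affirmatively. Among separable metrizable spaces, C(2) characterizes those on which every compact set of *Borel* probability measures is uniformly tight.

Questions 5.2 and 5.3 of [K] ask, for metrizable $X$, whether $P_r(X)$ is Baire when $K(X)$ is, and whether $P(X)$ is Baire when $CL(X)$ is.

**Theorem D.**

1. *There is a metrizable $X$ such that $K(X)$ and $CL(X)$ are Baire, but $P_r(X)$ and $P(X)$ are not.*
2. *If $X$ is separable metrizable and $K(X)$ is Baire, then $P_r(X)$ is Baire.*

We do not settle whether ZFC proves that a non-Polish Prohorov subset of $[0,1]$ exists.

## 2. Preliminaries

Let $M(Z)$ be the compact space of Radon subprobability measures on $Z$. The function $\mu\mapsto\mu(A)$ is lower semicontinuous for open $A$ and upper semicontinuous for closed $A$. As usual, we identify $P_r(X)$ with the subspace of $P_r(Z)$ consisting of the measures carried by σ-compact subsets of $X$.

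The Menger property is preserved by closed subspaces, continuous images, countable unions and products with compact spaces. We use two further facts.

**(F1)** *If $Y$ is Menger, then $X$ is hereditarily Baire.*

Indeed, a Tychonoff space with a Menger remainder is Baire [K, Corollary 3.7]. If $F$ is closed in $X$, then $\overline F\setminus F$ is closed in $Y$, so this applies to $F$.

**(F2)** *Let $O_n\supseteq Y$ be open in $Z$. If $Y$ is Menger, there are compact $L_n\subseteq O_n$ such that every point of $Y$ lies in infinitely many $L_n$. If $Y$ is almost Menger, the same holds outside a thin set.*

To see this, let $\mathcal U_n$ consist of the open sets with closure in $O_n$. Split $\omega$ into infinitely many infinite sets and apply the hypothesis along each. In the almost Menger case, use also that the thin sets form a σ-ideal.

The following lemma underlies Theorems A and C.

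**Lemma 1.** *Suppose $Y$ is Lindelöf and not Menger. There are continuous functions $h_0\ge h_1\ge\cdots$ from $Z$ to $[0,1]$ such that the sets $C_n=h_n^{-1}(0)$ lie in $X$ and the following holds. With $S=\bigcup_nC_n$, for every $f\in\omega^\omega$ the closure of*
$$S_f=\{x\in S: h_n(x)\le2^{-f(n)}\text{ for all }n\}$$
*meets $Y$.*

*Proof.* Since $Y$ is Lindelöf, for each open $O\supseteq Y$ there is a continuous $g:Z\to[0,1]$ with $Y\subseteq\{g>0\}\subseteq O$.

Let $\mathcal U_n$ be covers of $Y$ by open subsets of $Z$ witnessing that $Y$ is not Menger. Choose such a function $g_n$ for $O=\bigcup\mathcal U_n$, and put $h_n=\min_{i\le n}g_i$. Then $C_n\subseteq X$ and $Z\setminus C_n\subseteq\bigcup\mathcal U_n$.

Suppose $\overline{S_f}\cap Y=\emptyset$. Choose a continuous $g\geq0$ that is positive on $Y$ and vanishes on $S_f$. Put
$$T=\bigcap_n\{h_n\le2^{-f(n)}\},\qquad L_n=\{h_n\ge2^{-f(n)}\}\cup\big(T\cap\{g\ge2^{-n}\}\big).$$
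Since $T\cap C_n\subseteq S_f$, the compact set $L_n$ misses $C_n$. It is therefore covered by finitely many members of $\mathcal U_n$. But $Y\subseteq\bigcup_nL_n$, a contradiction. ∎

## 3. Proof of Theorem A

**(a)⇒(b)⇒(c).** Menger spaces are Lindelöf. The set $K(Z)\setminus K(X)$ is the projection of the closed subset $\{(y,K):y\in K\}$ of $Y\times K(Z)$, so it is Menger. Now (F1) gives (b), and (b) clearly implies (c).

**(c)⇒(a).** Suppose $Y$ is Lindelöf and not Menger, and apply Lemma 1. We have $C_0\neq\emptyset$, since otherwise $S_f$ would be empty for large $f(0)$. For $s\in\omega^n$ put
$$T_s=\bigcap_{i<n}\{h_i\le2^{-s(i)}\},\qquad K_s=C_n\cap T_s.$$
Then $C_0\subseteq K_s\subseteq K_t$ whenever $s\subseteq t$, and $S_f=\bigcup_nK_{f|n}$. Moreover,
$$K_s\subseteq K_t\subseteq T_s\cap\{h_n\le2^{-k}\}\qquad(s\in\omega^n,\ t\supseteq s^\frown k).\tag{1}$$
As $k\to\infty$, the compact sets on the right decrease to $K_s$.

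Give $\Omega=\omega^{<\omega}\cup\omega^\omega$ the compact metrizable topology generated by the cones $\{t:t\supseteq s\}$, $s\in\omega^{<\omega}$, and their complements. A finite sequence $s$ has the basic neighbourhoods
$$\{s\}\cup\{t:t\supseteq s^\frown j\text{ for some }j\ge k\}.$$
By (1), the map $\kappa:\omega^{<\omega}\to K(X)$ given by $\kappa(s)=K_s$ is continuous.

We check that $\kappa$ is perfect. Let $(s_\alpha)$ be a net with $K_{s_\alpha}\to K\in K(X)$. Some subnet of $(s_\alpha)$ converges in $\Omega$. If its limit were $f\in\omega^\omega$, then $K$ would contain every $K_{f|n}$, and hence $\overline{S_f}$. This is impossible, so the limit lies in $\omega^{<\omega}$. Thus $\kappa$ is closed and has compact fibres. Its image is therefore closed in $K(X)$, countable and metrizable.

Given $s$ and $k$, choose $f\supseteq s^\frown k$. Since $S_f\not\subseteq K_s$, there is a finite $t\supseteq s^\frown k$ with $K_t\ne K_s$. By (1), the image of $\kappa$ has no isolated points. By Sierpiński's theorem it is homeomorphic to $\mathbb Q$, so (c) fails.

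**The assertion about measures.** Assume (a), and let $F$ be a nonempty closed subset of $P_r(X)$. The complement of $H=P_r(Z)\times K(X)^\omega$ in $P_r(Z)\times K(Z)^\omega$ is a countable union of products of a Menger space with a compact space. By (F1), $H$ is hereditarily Baire. Let
$$R_0=\{(\mu,(K_n))\in F\times K(X)^\omega:\mu(K_n)>1-2^{-n}\text{ for all }n\},$$
and let $R$ be the closure of $R_0$ in $H$. Then $R$ is Baire.

The function $(\mu,K)\mapsto\mu(K)$ is upper semicontinuous. So every point of $R$ satisfies $\mu(K_n)\ge1-2^{-n}$ for all $n$, which gives $\mu\in P_r(X)\cap\overline F=F$. Thus the first projection $\pi$ maps $R$ onto $F$.

The restriction $\pi|R_0$ is open. Indeed, consider a basic neighbourhood of $(\mu,(K_n))\in R_0$. For finitely many $n$ it requires $K_n$ to lie in a basic Vietoris set $\langle U_{n,1},\dots,U_{n,r_n}\rangle$. Every $\nu\in F$ close to $\mu$ satisfies $\nu(\bigcup_jU_{n,j})>1-2^{-n}$ for these $n$. We can then enlarge each such $K_n$ inside $X\cap\bigcup_jU_{n,j}$ to a compact set of $\nu$-measure greater than $1-2^{-n}$. The remaining coordinates are supplied by the tightness of $\nu$.

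Consequently, if the sets $D_i$ are dense and open in $F$, then the sets $\pi^{-1}(D_i)$ are dense and open in $R$. Their intersection is dense in $R$, so $\bigcap_iD_i$ is dense in $F$. ∎

**Remark.** The Lindelöf condition cannot be dropped from (b). Take $Z=\omega_2+1$ and $Y=\{\alpha<\omega_2:\operatorname{cf}\alpha=\omega_1\}$. Every σ-compact subset of $X$ has compact closure in $X$. So $K(X)$ is countably compact, and hence hereditarily Baire. But $Y$ is not Lindelöf.

## 4. Proof of Theorem B

In this section $Z$ is a compact metric space and $\lambda$ is the usual measure on $2^\omega$.

**Lemma 2.**

- (i) *The thin sets form a σ-ideal containing all sets of size less than $\mathfrak c$.*
- (ii) *Suppose $R\subseteq B$, where $B$ is universally measurable, and $R\cap L$ is thin for every compact $L\subseteq B$. Then $R$ is thin. In particular, universally null sets are thin.*

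*Proof.* Fix a disjoint kernel $(\sigma_t)$ with map $g$. We first show:

(∗) If $R$ is thin, then every Cantor set $P\subseteq2^\omega$ contains a Cantor set of points $t$ for which $R$ is $\sigma_t$-null.

Identify $P$ with $2^\omega\times2^\omega$. The measures $\tau_a=\int\sigma_{(a,b)}\,d\lambda(b)$ form a disjoint kernel. So some $\tau_a$ vanishes on a Borel set containing $R$. That Borel set is $\sigma_{(a,b)}$-null for almost every $b$, and (∗) follows.

(i) Subsets of thin sets are clearly thin. Given thin sets $R_n$, use (∗) to find decreasing Cantor sets $P_n$ such that $R_n$ is $\sigma_t$-null for all $t\in P_n$. Any $t\in\bigcap_nP_n$ works for $\bigcup_nR_n$. If $|R|<\mathfrak c$, any $t\notin g(R)$ works for $R$.

(ii) Choose a σ-compact $T\subseteq B$ such that $B\setminus T$ is null for $\int\sigma_t\,d\lambda(t)$. Then $B\setminus T$ is $\sigma_t$-null for all $t$ in some Cantor set $P$. Apply (∗) to $P$ and the thin set $R\cap T$. For universally null $R$, take $B=R$ and note that its compact subsets are countable. ∎

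### Proof of B(1)

Suppose $P_r(X)$ is not hereditarily Baire. By Hurewicz's theorem, a metrizable space that is not hereditarily Baire contains a closed copy of $\mathbb Q$. Let $Q\subseteq P_r(X)$ be such a copy. Fix a compatible metric $d$ on $P_r(Z)$.

**Step 1. Every nonempty uniformly tight $D\subseteq Q$ lies in a uniformly tight $D'\subseteq Q$ in which no point of $D$ is isolated.**

This is a variant of Le Cam's argument for convergent sequences of measures. Choose compact $E_m\subseteq X$ with $\mu(E_m)>1-2^{-m}$ for all $\mu\in D$. List $D$ as $(\mu_j)_{j\in\omega}$, with each member repeated infinitely often. Let $B_{m,j}$ be the open $2^{-j}$-neighbourhood of $E_m$.

Choose $\nu_j\in Q\setminus\{\mu_j\}$ with
$$d(\nu_j,\mu_j)<2^{-j}\quad\text{and}\quad\nu_j(B_{m,j})>1-2^{-m}\ \text{ for }m\le j.$$
Next choose compact $E_{m,j}\subseteq X$ with $\nu_j(E_{m,j})>1-2^{-m}$, taking $E_{m,j}\subseteq B_{m,j}$ when $j\ge m$. Each set $E_m\cup\bigcup_jE_{m,j}$ is compact. So $D'=D\cup\{\nu_j:j\in\omega\}$ is as required.

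**Step 2. Reduction to a thin set.**

Starting from a singleton, iterate Step 1 to obtain $D_0\subseteq D_1\subseteq\cdots$. Choose compact $C_n\subseteq X$ with $\mu(C_n)>1-2^{-n}$ for all $\mu\in D_n$, and put $S=\bigcup_nC_n$.

Apply (F2) to $O_n=Z\setminus C_n$, and choose open $V_n\supseteq C_n$ whose closures miss the resulting sets $L_n$. With $T=\liminf_n\overline{V_n}$, the set $Y\cap T$ is thin. Put
$$Q'=\Big\{\mu\in\bigcup_mD_m:\mu(V_n)>1-2^{-n}\text{ for all }n\Big\}.$$
This set contains $D_0$.

Let $\mu\in Q'\cap D_m$. Every $\nu\in D_{m+1}$ satisfies the defining inequalities for $n>m$. If $\nu$ is close to $\mu$, it also satisfies them for $n\le m$. Hence $Q'$ has no isolated points, and its closure $F$ in $P_r(Z)$ is perfect.

Every member of $Q'$ is carried by $S$. Every $\nu\in F$ satisfies $\nu(\overline{V_n})\ge1-2^{-n}$ for all $n$, so it is carried by $T$, by the Borel–Cantelli lemma.

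**Step 3. Construction of a disjoint kernel.**

The following fusion is in the spirit of Burgess and Mauldin [BM]. For $\nu\in F$ let $\nu^\circ$ be the restriction of $\nu$ to $Z\setminus S$. If $N\subseteq Z\setminus S$ is σ-compact, then
$$\{\nu\in F:\nu(N)=0\}\ \text{ is a dense }G_\delta\text{ in }F,\tag{2}$$
by upper semicontinuity and because this set contains $Q'$.

Let $\mathcal B$ be a countable base of $Z$ that contains $\emptyset$ and is closed under finite unions. The functions $\nu\mapsto\nu^\circ(Z\setminus O)$, $O\in\mathcal B$, are Borel. So there is a dense $G_\delta$ subset $F_0$ of $F$, disjoint from $Q$, on which all their restrictions are continuous. Give $F_0$ a complete metric bounded by $1$.

For $u\in2^n$ we construct a nonempty open $W_u\subseteq F_0$ and a set $O_u\in\mathcal B$ such that:

- $\operatorname{diam}W_u\le2^{-n}$, and for $n>0$ the closure of $W_u$ in $F_0$ lies in $W_{u|(n-1)}$;
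- the sets $O_u$, $u\in2^n$, are pairwise disjoint;
- $\nu^\circ(Z\setminus O_u)<2^{-n}$ for all $\nu\in W_u$.

Start with $W_\emptyset=F_0$ and $O_\emptyset=Z$. At level $n>0$, choose points $\nu_u\in W_{u|(n-1)}$ one at a time. By (2), each can be chosen to vanish on a σ-compact subset of $Z\setminus S$ that carries all the measures $\nu_v^\circ$ already chosen at this level.

The measures $\nu_u^\circ$, $u\in2^n$, are then pairwise singular. By inner regularity, there are pairwise disjoint compact sets carrying each of them up to an error less than $2^{-n}$. Enlarge these to pairwise disjoint sets $O_u\in\mathcal B$. By continuity, a small neighbourhood $W_u$ of $\nu_u$ completes the step.

For $t\in2^\omega$ let $\nu_t$ be the unique point of $\bigcap_nW_{t|n}$. The map $t\mapsto\nu_t$ is continuous, so $t\mapsto\nu_t^\circ$ is Borel. By Borel–Cantelli, $\nu_t^\circ$ is carried by $N_t=\liminf_nO_{t|n}$.

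The sets $N_t$ are pairwise disjoint, and $\{(z,t):z\in N_t\}$ is Borel. By the Lusin–Souslin theorem, this set is the graph of a Borel function with Borel domain. Extending that function by a constant shows that $(\nu_t^\circ)$ is a disjoint kernel.

Since $Y\cap T$ is thin, it is $\nu_t^\circ$-null for some $t$. It misses $S$, so it is $\nu_t$-null. As $\nu_t$ is carried by $T$, all of $Y$ is $\nu_t$-null. Thus $\nu_t\in P_r(X)$ and $\nu_t\in\overline Q\setminus Q$. This contradicts the closedness of $Q$. ∎

### Proof of B(2)

If $Y$ is thin, then all its subsets are almost Menger, and B(1) applies.

Otherwise, take a disjoint kernel $(\sigma_t)$, with map $g$, such that $Y$ is null for no $\sigma_t$. Normalize the $\sigma_t$ to be probabilities. The map $t\mapsto\sigma_t$ is Borel and injective, so it is an embedding on some Cantor set $P$.

Let $D\subseteq P$ be countable and dense, and put $X'=X\cup g^{-1}(D)$. For $t\in D$ we have $\sigma_t\in P_r(X')$. For $t\notin D$, the set $Y\cap g^{-1}(t)$ misses $X'$ and is not $\sigma_t$-null, so $\sigma_t\notin P_r(X')$. Hence $\{\sigma_t:t\in D\}$ is a closed copy of $\mathbb Q$ in $P_r(X')$. ∎

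### Proof of B(3)

We use a standard $\mathfrak d$-scale. Identify $\omega^\omega$ with the irrationals of $Z=[0,1]$. Let $\{g_\alpha:\alpha<\mathfrak d\}$ be a family of least size that is cofinal under eventual domination $\le^*$. By minimality of $\mathfrak d$, we can choose $y_\alpha\ge g_\alpha$ with $y_\alpha\not\le^*g_\beta$ for all $\beta<\alpha$.

The set $Y=\{y_\alpha:\alpha<\mathfrak d\}$ is dominating, so it is not Menger. Each compact $L\subseteq\omega^\omega$ is $\le^*$-bounded by some $g_\beta$. Then $L\cap Y\subseteq\{y_\alpha:\alpha\le\beta\}$ has size less than $\mathfrak c$. By Lemma 2, $Y$ is thin.

For $X=[0,1]\setminus Y$, the space $P_r(X)$ is hereditarily Baire by B(1). By Theorem A, $K(X)$ is not. ∎

## 5. Proof of Theorem C

The sets $G_{nk}$ below, and the use of duality, are adapted from Preiss's proof that $\mathbb Q$ is not Prohorov, as presented in [F, 439S]. Lemma 1 connects that method with the Menger property.

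**Lemma 3.** *Let $U_i\subseteq Z$ be open and $w_i>0$, for $i\in I$. The set*
$$A=\{\mu\in M(Z):\mu(U_i)\le w_i\text{ for all }i\}$$
*is compact. Suppose $L\subseteq Z$ is compact and $\mu(L)<1$ for all $\mu\in A$. Then there are $a_i\ge0$, only finitely many nonzero, with*
$$\sum_ia_iw_i\le1\qquad\text{and}\qquad\sum_ia_i\mathbf 1_{U_i}\ge1\ \text{ on }L.$$

*Proof.* The set $A$ is closed by lower semicontinuity. We may assume $L\ne\emptyset$.

No $\mu\in P_r(L)$ belongs to $A$. So for each such $\mu$ there are an index $i$ and a continuous $u$ with $0\le u\le\mathbf 1_{U_i}$ and $\int u\,d\mu>w_i$. By compactness of $P_r(L)$, finitely many pairs $(i_j,u_j)$, $1\le j\le r$, suffice. Thus the compact convex set
$$\Big\{\Big(w_{i_j}^{-1}\int u_j\,d\mu\Big)_{j\le r}:\mu\in P_r(L)\Big\}$$
misses $(-\infty,1]^r$.

Separating these two sets gives a probability vector $(p_j)$ with $\sum_jp_jw_{i_j}^{-1}\int u_j\,d\mu>1$ for all $\mu\in P_r(L)$. Apply this to Dirac measures, and put $a_i=w_i^{-1}\sum_{j:i_j=i}p_j$. ∎

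We also need the following observation.

**(F3)** *Suppose $X$ is Prohorov, $A\subseteq M(Z)$ is compact, and each member of $A$ is carried by a σ-compact subset of $X$. Then there is a compact $K\subseteq X$ with $\mu(Z\setminus K)<1$ for all $\mu\in A$.*

To see this, fix $x_0\in X$ and apply the Prohorov property to the compact set $\{\mu+(1-\mu(Z))\delta_{x_0}:\mu\in A\}$.

### Proof of C(1)

Suppose $Y$ is not Menger, and take $h_n$, $C_n$ and $S$ from Lemma 1. Define
$$G_{nk}=\{z\in Z\setminus C_k:h_n(z)>2^{-k}\},$$
$$A=\{\mu\in M(Z):\mu(G_{nk})\le2^{-n}\text{ for all }n,k\}.$$

For fixed $n$, each point outside $S$ lies in $G_{nk}$ for all large $k$. By Fatou's lemma, every $\mu\in A$ satisfies $\mu(Z\setminus S)\le2^{-n}$ for all $n$. So every member of $A$ is carried by $S$. Let $K\subseteq X$ be given by (F3).

The set
$$\Delta=\Big\{a\in[0,\infty)^{\omega\times\omega}:\sum_{n,k}2^{-n}a_{nk}\le1\Big\}$$
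is compact in the product topology. For $x\in S\setminus K$, consider the condition
$$\sum_{n,k}a_{nk}\mathbf 1_{G_{nk}}(x)\ge1.\tag{3}$$
If $x\in C_m$, then $x\in G_{nk}$ forces $n,k<m$. So (3) involves only finitely many coordinates, and it defines a closed subset of $\Delta$. By Lemma 3, applied to finite sets $L\subseteq S\setminus K$, these closed sets have the finite intersection property. Hence a single $a\in\Delta$ satisfies (3) for all $x\in S\setminus K$.

Since $\sum_ka_{nk}\le2^n$, we can choose $f\in\omega^\omega$ with
$$\sum_{k>f(n)}a_{nk}\le2^{-n-2}\quad\text{for all }n.$$
If $x\in S_f\cap G_{nk}$, then $2^{-k}<h_n(x)\le2^{-f(n)}$, so $k>f(n)$. For $x\in S_f$, the sum in (3) is therefore at most $1/2$.

It follows that $S_f\subseteq K$. Then $\overline{S_f}$ misses $Y$, contrary to Lemma 1. ∎

### Proof of C(2)

**Suppose $Y$ is convexly $k$-Rothberger.** The finite unions of members of an open cover form a $k$-cover. Applying the definition to it shows that $Y$ is Lindelöf.

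Let $A\subseteq M(Z)$ be a compact set of measures, each of which vanishes on all compact subsets of $Y$. We show that $A$ is uniformly tight on $X$.

Let $L\subseteq Y$ be compact and $\eta>0$. For each $\mu\in A$ choose an open $U_\mu\supseteq L$ with $\mu(\overline{U_\mu})<\eta$. This inequality persists on a neighbourhood of $\mu$. By compactness of $A$, some finite intersection $U$ of the sets $U_\mu$ satisfies $\sup_{\mu\in A}\mu(U)\le\eta$.

So, for $\varepsilon>0$, the open sets $U\subseteq Z$ with $\sup_{\mu\in A}\mu(U)\le\varepsilon2^{-n-1}$ trace a $k$-cover $\mathcal U_n$ on $Y$. Take convex combinations $\varphi_n$ as in the definition, and regard them as functions on $Z$ by using these open sets. The sum $\varphi=\sum_n\varphi_n$ is lower semicontinuous and infinite on $Y$. It satisfies $\int\varphi\,d\mu\le\varepsilon$ for $\mu\in A$. Therefore $K=\{\varphi\le1\}$ is a compact subset of $X$, and $\mu(Z\setminus K)\le\varepsilon$ for all $\mu\in A$.

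In particular, $X$ is Prohorov. Now let $\mu\in M(Z)$, and choose a σ-compact $T\subseteq Y$ of maximal $\mu$-measure. The preceding argument applies to the single measure $\mu|(Z\setminus T)$ and shows that $Y\setminus T$ is $\mu$-null. So $X$ is universally measurable.

**Conversely, suppose $Y$ is Lindelöf and $X$ is universally measurable and Prohorov.** By C(1), $Y$ is Menger.

Let $(\mathcal U_j)$ be $k$-covers of $Y$, with their members extended to open subsets of $Z$. Partition $\omega$ into sets $B_{mn}$ $(m,n\in\omega)$ with $|B_{mn}|=2^n$. The families
$$\mathcal V_{mn}=\Big\{\bigcap_{j\in B_{mn}}U_j:U_j\in\mathcal U_j\Big\}$$
are again $k$-covers. Put
$$A_m=\{\mu\in M(Z):\mu(V)\le2^{-n}\text{ for all }n\text{ and all }V\in\mathcal V_{mn}\}.$$

Each $\mu\in A_m$ vanishes on the compact subsets of $Y$. By universal measurability and inner regularity, it is carried by a σ-compact subset of $X$. Let $K_m\subseteq X$ be given by (F3) for $A_m$. By (F2), there are compact $L_m\subseteq Z\setminus K_m$ such that every point of $Y$ lies in infinitely many $L_m$.

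For each $m$, Lemma 3 gives finitely many nonzero weights $a_{mnV}\ge0$, with $V\in\mathcal V_{mn}$, such that
$$\sum_{n,V}2^{-n}a_{mnV}\le1,\qquad\sum_{n,V}a_{mnV}\mathbf 1_V\ge1\ \text{ on }L_m.$$
Write each $V\in\mathcal V_{mn}$ as $\bigcap_{j\in B_{mn}}U_j(V)$. For $j\in B_{mn}$, the coefficients of $\sum_V2^{-n}a_{mnV}\mathbf 1_{U_j(V)}$ have sum at most $1$. So this function is dominated by some $\varphi_j\in\operatorname{conv}\{\mathbf 1_U:U\in\mathcal U_j\}$. Since $|B_{mn}|=2^n$,
$$\sum_n\sum_{j\in B_{mn}}\varphi_j\ \ge\ \sum_{n,V}a_{mnV}\mathbf 1_V\ \ge\ \mathbf 1_{L_m}.$$
Summing over $m$ gives $\sum_j\varphi_j=\infty$ on $Y$. ∎

When $Y$ contains no Cantor set, the criterion becomes a classical covering property.

**Corollary 4.** *Suppose $Z$ is metrizable and $Y$ contains no Cantor set. Then $X$ is universally measurable and Prohorov if and only if $Y$ is Rothberger.*

*Proof.* A Rothberger space is convexly $k$-Rothberger: split $\omega$ into infinitely many infinite sets and select a cover along each.

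Conversely, suppose $Y$ is convexly $k$-Rothberger, and let $(\mathcal U_j)$ be open covers of $Y$. Partition $\omega$ into sets $B_i$ with $|B_i|=2^i$. By paracompactness, choose open covers $\mathcal V_i$ such that every star $\operatorname{St}(y,\mathcal V_i)$ lies in a member of $\mathcal U_j$, for each $j\in B_i$.

Also partition $\omega$ into infinite sets $N_m$. Compact subsets of $Y$ are countable, so for each $m$ the unions $\bigcup_{i\in N_m}V_i$ with $V_i\in\mathcal V_i$ form a $k$-cover. (This device is credited to Gartside in [HSZ].) Apply the hypothesis to these $k$-covers, and bound the indicator of each union by the sum of the indicators. We obtain $\psi_i\in\operatorname{conv}\{\mathbf 1_V:V\in\mathcal V_i\}$ with $\sum_i\psi_i=\infty$ on $Y$. Hence the sets $E_i=\{\psi_i\ge2^{-i}\}$ cover $Y$.

If $D\subseteq E_i$ has no two points in a common member of $\mathcal V_i$, then $\sum_{y\in D}\psi_i(y)\le1$, so $|D|\le2^i$. The stars of the points of a maximal such $D$ cover $E_i$. Thus $E_i$ is covered using one member of each $\mathcal U_j$, $j\in B_i$. So $Y$ is Rothberger, and C(2) finishes the proof. ∎

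**Remark.** The converse of C(1) fails under CH. Let $Y\subseteq[0,1]^2$ be a Sierpiński set. Such sets are Menger [FM], are not null, and have countable vertical sections. The Lebesgue measures on the vertical segments form a compact subset of $P_r([0,1]^2\setminus Y)$. If this set were uniformly tight, Fubini's theorem would make $Y$ null.

## 6. Proof of Theorem D

### Proof of D(1)

We use the stationary-set spaces of Fleissner and Kunen [FK]. Related examples for hyperspaces appear in [CT].

Let $E_0\supseteq E_1\supseteq\cdots$ be stationary sets of countable limit ordinals with empty intersection. Give $\omega$ and $\omega_1$ the discrete topology, and put
$$B=\omega\times\omega_1^{\,\omega},\qquad X=\{(n,f)\in B:\sup_jf(j)\in E_n\}.$$
The space $X$ is metrizable and dense in $B$.

**$K(X)$ and $CL(X)$ are Baire.** For a nonempty finite $p\subseteq\omega\times\omega_1^m$, let $[p]$ be the set of $K\in K(B)$ with $\{(n,f|m):(n,f)\in K\}=p$. These sets form a base of $K(B)$. It suffices to show that $K(X)$ meets $[p_0]\cap\bigcap_iD_i$ for every $p_0$ and all dense open $D_i\subseteq K(B)$.

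For each $p$ and $i$, choose $e(p,i)$, of length at least that of $p$, with $[e(p,i)]\subseteq[p]\cap D_i$. Let $N$ be the largest first coordinate occurring in $p_0$. By stationarity, there is $\delta\in E_N$ above all ordinals in $p_0$ such that $e(p,i)$ uses only ordinals below $\delta$ whenever $p$ does.

Take ordinals $\delta_i<\delta$ increasing to $\delta$. Obtain $p_{i+1}$ by appending $\delta_i$ to every sequence in $e(p_i,i)$. The inverse limit of the finite sets $p_i$ is a compact set $K\in\bigcap_i[p_i]$. Each $(n,f)\in K$ has $n\le N$ and $\sup f=\delta$, so $K\subseteq X$.

Thus $K(X)$ is Baire. It is dense in $CL(X)$, so $CL(X)$ is Baire too.

**$P(X)$ and $P_r(X)$ are not Baire.** We give the first player in the Banach–Mazur game a strategy that forces an empty intersection. By Oxtoby's theorem [K, Theorem 2.1], this shows that the space is not Baire. The argument is the same for both spaces, since finitely supported measures are dense in each.

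At stage $i$ let $W$ be the current open set, initially the whole space. Choose a finitely supported $\mu\in W$ that gives positive mass to $X_i=\{(n,f)\in X:n=i\}$. Choose $m_i$, larger than all earlier $m_j$, so that $\mu$ stays in $W$ when its atoms $(n,f)$ are moved within $X$ without changing $(n,f|m_i)$.

Choose $\beta_i<\omega_1$ above all ordinals in these restrictions and all earlier $\beta_j$. Move each atom so that $f(m_i)=\beta_i$. The new measure is carried by the clopen set
$$H_i=\{(n,f)\in X:\max_{j\le m_i}f(j)=\beta_i\}.$$
Play the nonempty open set
$$\{\nu\in W:\nu(H_i)>1-2^{-i},\ \nu(X_i)>0\}.$$

Suppose $\nu$ belongs to all the sets played. By Borel–Cantelli, $\nu$-almost every $(n,f)$ satisfies $\sup f=\delta$, where $\delta=\sup_i\beta_i$. Since $\nu(X_i)>0$ for all $i$, we get $\delta\in\bigcap_iE_i$, which is impossible. ∎

### Proof of D(2)

Let $Z$ be a metric compactification of $X$. Countable products of second countable Baire spaces are Baire [O]. So $K(X)^\omega$ is a dense Baire subspace of $K(Z)^\omega$.

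Let $E$ be the compact metrizable space $\{(K,\nu)\in K(Z)\times P_r(Z):\nu(K)=1\}$. Define continuous surjections $p:E^\omega\to K(Z)^\omega$ and $b:E^\omega\to P_r(Z)$ by
$$p\big((K_i,\nu_i)_i\big)=(K_i)_i,\qquad b\big((K_i,\nu_i)_i\big)=\sum_i2^{-i-1}\nu_i.$$
A measure on $K$ can be pushed to any nearby compact set by a Borel nearest-point map. Hence $p$ is open, and the pairs with $K$ finite are dense in $E$.

We claim that $b(W)$ has nonempty interior for every nonempty open $W\subseteq E^\omega$. We may assume that $W$ restricts only the first $m\geq1$ coordinates. Choose admissible pairs $(K_i,\nu_i)$, $i<m$, with each $K_i$ finite. Put $\rho=\sum_{i<m}2^{-i-1}\nu_i$, and take small disjoint open balls $B_x$ around the atoms $x$ of $\rho$.

Since $\rho$ has mass $1-2^{-m}$, the probabilities $\mu$ with $\mu(B_x)>\rho(\{x\})$ for all these $x$ form a nonempty open set. For such a $\mu$ and for $i<m$, put
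$$\nu_i'=\sum_x\nu_i(\{x\})\,\mu(\,\cdot\mid B_x),\qquad K_i'=K_i\cup\bigcup_{\nu_i(\{x\})>0}\overline{B_x}.$$
Then $\rho'=\sum_{i<m}2^{-i-1}\nu_i'\le\mu$. For $i\ge m$ put $(K_i',\nu_i')=(Z,2^m(\mu-\rho'))$. If the balls are small enough, this sequence lies in $W$ for every such $\mu$, and $b$ maps it to $\mu$. This proves the claim.

Now let $U\subseteq P_r(Z)$ be nonempty and open, and let $G\subseteq P_r(Z)$ be a dense $G_\delta$. By the claim, $b^{-1}(U\cap G)$ is a nonmeagre $G_\delta$. Its image under the open map $p$ is analytic and nonmeagre, so it is comeagre in some nonempty open set. It therefore meets $K(X)^\omega$.

Hence some measure in $U\cap G$ is carried by a σ-compact subset of $X$. Since $U$ and $G$ were arbitrary, $P_r(X)$ is Baire. ∎
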